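\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title[$\F_{p^4}$-maximal curves with many automorphisms]
{$\F_{p^4}$-maximal curves with more than $48(g-1)$ automorphisms are
Galois-covered by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

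\thanks{{\em 2020 Math. Subj. Class.}: Primary 11G20; Secondary 14G15, 14H37}

\begin{abstract}
Let $\F$ be the field with $q^2$ elements, where $q=p^t$ and $p$ is prime.
For $t=1$, Bartoli, Montanucci and Torres proved that an $\F$-maximal curve of
genus $g\geq2$ with more than $84(g-1)$ automorphisms is Galois-covered by the
Hermitian curve. We obtain the same conclusion for $t=2$ and every $p$, assuming
only that there are more than $48(g-1)$ automorphisms, and we give the equations
of these curves. The constant $48$ is optimal. So is the range of $t$: for each
$t\geq3$, no constant works for all $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $q=p^t$ be a power of a prime $p$ and let $\F=\F_{q^2}$. Our curves are
projective, non-singular and geometrically irreducible, and an affine equation
stands for its non-singular model. A curve $\cX$ of genus $g$ over $\F$ is
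{\em $\F$-maximal} when
$$
|\cX(\F)|=q^2+1+2qg .
$$
The largest possible genus is $q(q-1)/2$, and it is reached only by the Hermitian
curve $\cH_{q+1}:\,y^q+y=x^{q+1}$; see \cite{RS}. By a result of Kleiman and Serre,
a curve covered over $\F$ by an $\F$-maximal curve is $\F$-maximal. This applies to
the quotients of $\cH_{q+1}$ by groups of automorphisms, which are said to be
{\em Galois-covered} by $\cH_{q+1}$. There are other maximal curves. Giulietti and
Korchm\'aros \cite{GK} found one for every cube $q>8$, and Beelen, Montanucci and
Niemann \cite{BMN} recently found one for $q=11$; these are not covered by
$\cH_{q+1}$ at all.

Bartoli, Montanucci and Torres \cite{BMT} proved that, for $q=p$, an $\F$-maximal
curve with $g\geq2$ and $|\aut(\cX)|>84(g-1)$ is Galois-covered by $\cH_{q+1}$, and
that the constant $84$ cannot be lowered. The results available for $t>1$ require
much larger groups. Ma and Wang \cite[Thm.~C]{MW3} classify, for $q\geq125$, the
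maximal curves with $|\aut(\cX)|>\sqrt q\,|\cX(\F)|$. For $q=p^2$ this threshold
exceeds $2p^3g$. Tafazolian \cite{T} classifies, for odd $p$, the curves of
$p$-rank zero with a group of more than $24g(g-1)$ automorphisms fixing no point.

Here we find the exact linear threshold for $q=p^2$. Consider the curves
$$
\cH_m:\ y^q+y=x^m\quad(m\mid q+1),\qquad\quad
\cZ:\ y^q+y=(x^p+x)^2\quad(p\text{ odd}).
$$
The group $Z$ of translations $(x,y)\mapsto(x,y+c)$ with $c^q+c=0$ acts on each of them.

\begin{theorem}\label{main}
Let $p$ be a prime, $q=p^2$, and let $\cX$ be an $\F$-maximal curve of genus
$g\geq2$ with $|\aut(\cX)|>48(g-1)$. Then $\cX$ is Galois-covered by $\cH_{q+1}$
over $\F$. More precisely, $\cX$ is $\F$-isomorphic to $\cH_m/Z_0$ or to $\cZ/Z_0$,
where $m\mid q+1$ and $Z_0\leq Z$ has order $1$ or $p$.
\end{theorem}

We call the curves in this list {\em standard}. They are Galois-covered by
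$\cH_{q+1}$, since $\cH_m$ is its quotient by a group of scalings of $x$, and $\cZ$
is its quotient by $\tau:(x,y)\mapsto(x+1,y+x+\frac12)$, whose invariants are
$x^p-x$ and $x^2-2y$. These automorphisms commute with $Z$. The translations and
scalings of a standard curve of genus $g\geq 2$ give more than $2(p-1)g$
automorphisms. Hence, for $p\geq29$, the inequality in Theorem~\ref{main}
characterizes the standard curves.

Neither the constant nor the exponent can be improved.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[\rm(1)] Let $q=p^2$ with $p\equiv7\pmod8$, and let $\nu$ be a non-square of $\F$.
The curve $y^2=\nu(x^5+x)$ is $\F$-maximal, has genus $2$ and $48$ automorphisms, and
is not Galois-covered by $\cH_{q+1}$.
\item[\rm(2)] Let $q=p^t$ with $p$ odd and $t\geq3$. There is an $\F$-maximal curve of
genus $g\geq 2$ with more than $2pg$ automorphisms which is not Galois-covered by $\cH_{q+1}$.
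\end{enumerate}
\end{theorem}

Thus the statement of \cite{BMT} holds over $\F_{p^{2t}}$ for all $p$ if and only if
$t\leq2$. Part (2) is essentially contained in \cite{GGS,DM,MW1,MW2}, and we claim no
novelty for it.

As in \cite{BMT}, the proof of Theorem~\ref{main} compares the short orbits with the
number of rational points. For $q=p^2$ this is not enough. We also use that a Sylow
$p$-subgroup acts unitarily on the coordinates of the Korchm\'aros--Torres embedding,
and that the square of the Cartier operator vanishes. The proof depends on the
classification of finite simple groups, through Corollary~\ref{simple} and a theorem
of Guralnick, Malmskog and Pries \cite{GMP}.

\section{Preliminary results}\label{s2}

Let $K$ be an algebraic closure of $\F$ and $\Phi$ the Frobenius map over $\F$. A
{\em rational} point is an $\F$-rational one. We first collect some known facts.

\begin{lemma}\label{known}
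Let $\cX$ be an $\F$-maximal curve of genus $g$, with $g\geq2$ in {\rm(2), (3)} and {\rm(5)}.
\begin{enumerate}
\item[\rm(1)] The divisors $qR+\Phi(R)$, $R\in\cX(K)$, lie in one linear equivalence
class $D$ \cite{RS,FGT}.
\item[\rm(2)] Automorphisms of $\cX$, and isomorphisms from $\cX$ to $\F$-maximal curves,
are defined over $\F$ \cite[Thm.~3.10]{GSY}, \cite[Lemma~2.2]{MW3}.
\item[\rm(3)] $\cX$ embeds over $\F$ as a non-degenerate curve of degree $q+1$ on a variety
$\sum X_i^{q+1}=0$, and the hyperplane $\sum X_i(R)^qX_i=0$ cuts out $qR+\Phi(R)$.
Conversely, the non-singular model of a non-degenerate geometrically irreducible
$\F$-curve of degree $q+1$ on such a variety is $\F$-maximal \cite{KT1}.
\item[\rm(4)] The Cartier operator $\cC$ satisfies $\cC^t=0$ on regular differentials
\cite{GT}. In particular $\cX$ has $p$-rank zero.
\item[\rm(5)] If $g\geq\lfloor(q-1)^2/4\rfloor$, then $\cX$ is $\cH_{q+1}$, or $\cH_{(q+1)/2}$
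with $q$ odd, or the quotient of $\cH_{q+1}$ by a translation of order $2$ with $q$ even
\cite{FT,FGT,AT,KT2}.
\end{enumerate}
\end{lemma}

In the next three statements $\cY$ is an $\F$-maximal curve of any genus and $\Gamma$ is
a finite group of $\F$-automorphisms of $\cY$.

\begin{lemma}\label{fix}
Let $\gamma\in\Gamma$ have order $m>1$ prime to $p$.
\begin{enumerate}
\item[\rm(1)] If $\gamma$ has at least five fixed points, or four of which one is
rational, then all its fixed points are rational.
\item[\rm(2)] If $\gamma$ has at least three fixed points and all are rational, then
$m\mid q+1$, and a lift of $\gamma$ to the line bundle $\cO(D)$ acts by the same scalar on
the fibres over all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fixed point $R$, let $\lambda(R)$ be the scalar on the fibre and $\rho(R)$ the
scalar on the cotangent space, a primitive $m$-th root of unity. The section with
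divisor $qR+\Phi(R)$ is an eigenvector. Its eigenvalue $\chi_R$ equals
$\lambda(R')\rho(R')^v$ at every fixed point $R'$, where $v$ is its order at $R'$.
Hence $\lambda(R')=\chi_R$ for $R'\neq R,\Phi(R)$.

Suppose that $R$ is not rational, and take a fixed point $R''\neq R,\Phi(R)$. Then
$\lambda(R'')=\lambda(R)\rho(R)^q\neq\lambda(R)$. So $\{R',\Phi(R')\}$ meets $\{R,R''\}$
for every fixed point $R'$. This leaves at most four fixed points, and at most three if
$R''$ is rational, which proves (1). In the situation of (2), $\lambda$ is constant, and
$\chi_R=\lambda(R)\rho(R)^{q+1}$ gives $m\mid q+1$.
\end{proof}

Let $\omega(\Gamma)$ be the greatest common divisor of the lengths of the orbits of
$\Gamma$ on $\cY(K)$. The first assertion below extends an argument in \cite[\S3]{BMT}.

\begin{lemma}\label{orb}
The number $\omega(\Gamma)$ divides $(q+1)^2$. It also divides $o\cdot(q+1)$, where $o$ is the
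order of the obstruction in $H^2(\Gamma,K^*)$ to lifting the action to $\cO(D)$.
\end{lemma}
\begin{proof}
It divides the degree of every invariant divisor, hence
$|\cY(\F)|-q(2g(\cY)-2)=(q+1)^2$. The action lifts to $\cO(oD)$, and by Hilbert's
Theorem 90 this bundle has a non-zero invariant rational section.
\end{proof}

If $q=p^2$ with $p$ odd, then $q+1$ is divisible neither by $3$ nor by $4$. This
restricts $\Gamma$ severely. We write $PSL^{\epsilon}$ for $PSL$ if $\epsilon=1$ and
for $PSU$ if $\epsilon=-1$.

\begin{corollary}\label{simple}
Let $q=p^2$ with $p$ odd.
\begin{enumerate}
\item[\rm(1)] If $\ell$ is a prime not dividing $q(q+1)$, every $\ell$-subgroup of $\Gamma$
fixes a point and is cyclic.
\item[\rm(2)] A Sylow $2$-subgroup of $\Gamma$ has a cyclic subgroup of index at most $4$,
and of index at most $2$ if the Schur multiplier of $\Gamma$ has odd order.
\item[\rm(3)] If $p\geq5$ and $\Gamma$ is non-abelian simple, then for some $r$ prime to $6$
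it is $PSL(2,r)$, or $PSL^\epsilon(3,r)$ with $3\nmid r-\epsilon$.
\end{enumerate}
\end{corollary}
\begin{proof}
A group of order prime to $p$ fixing a point is cyclic, so Lemma~\ref{orb} gives (1) and
(2). In (3) the Sylow $3$-subgroups are cyclic or trivial. By the classification of
finite simple groups (see \cite{GLS}), $\Gamma$ is $J_1$, a Suzuki group, $PSL(2,r)$ with
$3\nmid r$, or $PSL^\epsilon(3,r)$ with $3\nmid r(r-\epsilon)$. Part (2) excludes $J_1$
and $PSL(2,8)$, which have trivial multiplier and contain $C_2^3$. It also excludes the
Suzuki groups and the other groups with $r$ even, except $PSL(2,4)\cong PSL(2,5)$ and
$PSL(3,2)\cong PSL(2,7)$.
\end{proof}

Now let $\cX$ be $\F$-maximal of genus $g\geq2$, put $G=\aut(\cX)$, and suppose that
$p\mid|G|$. As the $p$-rank is zero, a Sylow $p$-subgroup $S$ fixes one point $P$, which
is rational, and acts freely elsewhere \cite[Lemma~11.129]{HKT}. Distinct Sylow
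$p$-subgroups therefore meet trivially, and $G_P=N_G(S)=S\rtimes C$ with $C$ cyclic. Put
$$
s=|S|,\qquad h=|C|,
$$
and let $S=S_1\geq S_2\geq\cdots$ be the lower ramification groups at $P$. The {\em jump}
of $\sigma\neq1$ is the largest $i$ with $\sigma\in S_i$. We use the following facts freely;
see \cite[Ch.~IV]{Se1} and \cite[\S2]{T}. The jumps are prime to $p$ and congruent to each
other modulo $p$. The last non-trivial $S_i$ is central in $S$. Each $S_i/S_{i+1}$ embeds
in $(K,+)$, and $C$ acts on it by the $i$-th power of a faithful character. If $\sigma$ has
order $p^2$, the jump of $\sigma^p$ is at least $p^2-p+1$.

For a function $f$ write $\deg_P f=-v_P(f)$. We say that
$\Delta=\sum a_\sigma\sigma\in\F[S]$ has {\em drop} $d$ if
$\deg_P\Delta f\leq\deg_Pf-d$ for all $f$, with equality when $p\nmid\deg_Pf$. For
instance, $\sigma-1$ has drop $d$ if $\sigma$ has jump $d$. Put
$\Delta^*=\sum a_\sigma^q\sigma^{-1}$. For $p\nmid d$, let $k(d)\in\{1,\dots,p-1\}$ be the
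inverse of $d$ modulo $p$.

\begin{lemma}\label{dual}
There are $\F$-subspaces $E_n\subseteq\cL((q+1)P)$, with $E_n=0$ for $n<0$, $E_0=\F$ and
$\dim E_1=2$, that have the following property. If $\Delta^*$ has drop $d$ and $p\nmid d$, then
$$
k(d)\,d\leq q+1,\qquad \Delta E_n\subseteq E_{n-d},\qquad
\Delta^jE_{jd}=\F\ \text{ for }1\leq j\leq k(d).
$$
\end{lemma}
\begin{proof}
In the embedding of Lemma~\ref{known}(3), let $a_i\in\F$ be coordinates of $P$ and put
$f_i=X_i/\sum_j a_j^qX_j$. Let $V\subseteq\cL((q+1)P)$ be the $\F$-span of the $f_i$, with the
Hermitian form for which they are orthonormal. It contains functions with pole orders $q+1$
and $q$. Since $1=\sum a_i^qf_i$, the orthogonal of $1$ is $V\cap\cL(qP)$.

For $Q\neq P$, the function $\sum f_i(Q)^qf_i$ has divisor $qQ+\Phi(Q)-(q+1)P$. Its leading
coefficient at $P$ does not depend on $Q$, because $\sum a_if_i(Q)^q=1$. These two
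properties determine it, so $\sum f_i(R)f_i(Q)^q$ is invariant under the diagonal action of
$S$ on $(R,Q)$. This means that $S$ preserves $V$ and the Hermitian form. The adjoint of
$\Delta$ is then $\Delta^*$.

Put $E_n=(V\cap\cL((q-n)P))^\perp$. The inclusion $\Delta E_n\subseteq E_{n-d}$ follows by
adjunction. If $f\in V$ and $\deg_Pf=q+1$, then $\deg_P(\Delta^*)^jf=q+1-jd$ for
$j\leq k(d)$. Hence $k(d)d\leq q+1$. Moreover $(\Delta^*)^jf$ is not orthogonal to $E_{jd}$,
so $\Delta^jE_{jd}$ is a non-zero subspace of $E_0$.
\end{proof}

In particular, every jump is at most $q+1$.

\begin{lemma}\label{S2}
We have $|S_2|\leq q$, and $\cX/S_2$ is rational if equality holds. If $q=p^2$, all
non-trivial elements of $S_2$ have the same jump.
\end{lemma}
\begin{proof}
By Lemma~\ref{dual}, $S_2$ fixes $E_1$. So it fixes a non-constant function with pole order
at most $q+1$, which gives the first assertion.

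Let $q=p^2$ and suppose that $S_2$ has two jumps $d<d'$. Then $|S_2|=q$ and $d'\geq d+p$.
The curve $\cX/S_{d'}$ has an equation $z^p-z=f(x)$, with $f$ a polynomial of degree $d$,
and on $\cX$ we have $\deg_Px=q$ and $\deg_Pz=pd$. Put $j=\lceil p/d\rceil$. Then
$p<jd<d'$, and $j\leq k(d)$ because $k(d)d\geq p+1$. By Lemma~\ref{dual}, $E_{jd}$ is fixed
by $S_{d'}$, so it lies in $\bigoplus_{i<p}K[x]z^i$, and it contains an element of degree
$j$ in $z$. The monomials $x^az^i$ with $i<p$ have distinct pole orders. So this element has
pole order at least $pdj>q+1$, a contradiction.
\end{proof}

\begin{lemma}\label{coef}
Let $q=p^2$, and let $f\in K[x]$ have degree $d$ prime to $p$. Suppose that $y^p-y=f(x)$ is
$K$-isomorphic to an $\F$-maximal curve. If $p+d(j+1)<pd$, then $x^{q-1}$ does not occur in
$(f+f^p)^j$.
\end{lemma}
\begin{proof}
The inequality says that $y^idx$ is regular for $i\leq j$. Since $f+f^p=y^q-y$ and
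$\cC^2(u^q\eta)=u\,\cC^2(\eta)$, Lemma~\ref{known}(4) gives $\cC^2((f+f^p)^jdx)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

In this section $q=p^2$, the curve $\cX$ is as in Theorem~\ref{main}, and $G=\aut(\cX)$.
For $p=2$ the theorem follows from Lemma~\ref{known}(5), so we take $p$ odd. By
Lemma~\ref{known}(2), it is enough to identify $\cX$ over $K$.

\subsection{Case: $p$ does not divide $|G|$}\label{s3.1}

\begin{lemma}\label{tame}
This case does not occur.
\end{lemma}
\begin{proof}
By the Riemann--Hurwitz formula, $\cX/G$ is rational and there are three branch points, of
indices $2,3,7$. Thus $G$ is perfect and $p\geq5$. A simple quotient $L=G/G_0$ acts with the
same indices on the maximal curve $\cY=\cX/G_0$. An inertia group $C_3$ of order $3$ has
$|N_L(C_3)|/3$ fixed points. As $3\nmid q+1$, Lemma~\ref{fix} gives $|N_L(C_3)|\leq12$.
We apply Corollary~\ref{simple}(3). In $PSL^\epsilon(3,r)$ the group $C_3$ lies in a cyclic
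group of order $r^2-1\geq24$. In $PSL(2,r)$ its normalizer is dihedral of order $r\pm1$.
Since $7\mid|L|$, only $PSL(2,7)$ and $PSL(2,13)$ remain.

If $L=PSL(2,7)$, an element of order $7$ has three fixed points. They lie in one orbit, so
they have the same degree over $\F$, which is $1$ or $3$. The curve $\cY$ is also
$\F_{q^6}$-maximal, so $7\mid q^3+1$ by Lemma~\ref{fix}(2). This is false, since $-1$ is not
a square modulo $7$.

Let $L=PSL(2,13)$. The branch points are rational, and we place them at $0,1,\infty$. The
$L$-covers of this type over $K$ correspond to the conjugacy classes of generating
$(2,3,7)$-triples. There are two for each of the three classes of elements of order $7$
\cite{Mac}. The Frobenius over $\F_p$ permutes these three classes through
$(\mathbb Z/7)^*/\{\pm1\}$, so its orbits on the six covers have length dividing $6$. Our
cover is fixed by its fourth power, hence by its square. As $L$ has trivial centre, the
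$L$-cover over $\F$ descends to $\F_q$. The Frobenius over $\F_q$ commutes with $L$, so it
acts on the fibre $L/C_3$ through $N_L(C_3)/C_3\cong C_2^2$. Its square $\Phi$ acts
trivially. Hence $C_3$ has four rational fixed points, and Lemma~\ref{fix}(2) gives the
contradiction $3\mid q+1$.
\end{proof}

From now on $p\mid|G|$, and $S,P,C,s,h$ are as in Section~\ref{s2}.

\subsection{Case: $G$ fixes a point}\label{s3.2}

Here $G=S\rtimes C$. If $\cX/S$ had genus $g'\geq1$, then $g\geq sg'$ by the
Riemann--Hurwitz formula and $h\leq4g'+2$ by \cite[Thm.~11.60]{HKT}, so $|G|\leq6g$.
Therefore $\cX/S$ is rational. By the Riemann--Hurwitz formula so is $\cX/S_2$, and thus
$S_2\neq1$. Let $d$ be the jump of $S_2$ and put $W=S/S_2$. From
$|G|>24g=12(|S_2|-1)(d-1)\geq4|S_2|d$ we obtain:
\begin{equation}\label{hyp}
\cX/S\text{ is rational}\quad\text{and}\quad |W|\,h\geq4d .
\end{equation}
Only \eqref{hyp} is used in the rest of this subsection.

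Write $K(\cX/S_2)=K(x)$, where $x$ has its pole under $P$, the group $W$ acts by
translations, and a generator of $C$ acts by $x\mapsto\zeta x$ with $\zeta$ of order $h$.
Call a polynomial {\em reduced} if its exponents are prime to $p$. Then $K(\cX)$ is the
compositum of the extensions $y^p-y=f(x)$, $f\in\Lambda$, where $\Lambda$ is an $\F_p$-space of
reduced polynomials of order $|S_2|\in\{p,q\}$. It is stable under $x\mapsto\zeta x$, and its
non-zero elements have degree $d$. As in \cite{T}, we use the action of $C$ to restrict their
monomials. One family survives this restriction, and we exclude it first.

\begin{lemma}\label{binom}
Let $0<a<d$ be prime to $p$ and let $\beta\in K^*$. If $pd-a$ and $pa-d$ have a common divisor
$h\geq4d$, then $z^q-z=x^d+\beta^px^{pa}$ is not $K$-isomorphic to an $\F$-maximal curve.
\end{lemma}
\begin{proof}
Suppose that it is. Passing to the quotient with coordinates $x^{\gcd(a,d)}$ and $z$ preserves
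the hypotheses, so we may assume $\gcd(a,d)=1$. Note that $pa>d$, because $pa-d$ is a non-zero
multiple of $h$. Put $z_1=z$ and $z_2=z^p-\beta x^a$, so that
$$
z_1^p=z_2+\beta x^a,\qquad z_2^p=z_1+x^d .
$$
At the point $P$ at infinity, $x,z_1,z_2$ have pole orders $q,pa,pd$. The monomials
$z_1^uz_2^v$ with $u,v<p$ form a $K[x]$-basis of the ring of functions regular outside $P$.
For $c\in\F_q$, let $\sigma_c$ fix $x$ and send $(z_1,z_2)$ to $(z_1+c,z_2+c^p)$. The operators
$$
N_1=-\sum_{c\neq0}c^{-1}\sigma_c,\qquad N_2=-\sum_{c\neq0}c^{-p}\sigma_c
$$
satisfy $N_i^*=-N_i$, and $N_i$ acts on this basis as $\partial/\partial z_i$.

{\bf Step 1: $N_1$ has drop $d$, and $N_2$ has drop $d'=d+p(d-a)$.}
Put $\theta=z_1^d-\beta^{d/p}z_2^a$. The leading term of
$\theta^p=(z_2+\beta x^a)^d-\beta^d(z_1+x^d)^a$ is $d\beta^{d-1}x^{a(d-1)}z_2$. So
$\deg_P\theta=pad-pa+d$, which is prime to $p$. Choose $\xi=\theta^ix^{i'}$ with
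$\deg_P\xi=1$; then $p\nmid i$. Expanding $\sigma_c\theta$, and using $pa>d$ and $pd>d'$, we find
$$
\sigma_c\xi=\xi\,\Psi(c\,\xi^{-d},c^p\xi^{-d'}),\qquad
\Psi=1+\alpha_1T_1+\alpha_2T_2+\cdots\in\cO_P[[T_1,T_2]],
$$
where $\alpha_1,\alpha_2$ are units. From $\sigma_c\xi^n=\xi^n\Psi^n$, the operator $N_1$
selects the terms $T_1^uT_2^v$ with $u+pv\equiv1\pmod{q-1}$, and $N_2$ selects those with
$u+pv\equiv p$. Since $d<d'<pd$, we get $N_1\xi^n=n\alpha_1\xi^{n-d}+\cdots$ and
$N_2\xi^n=n\alpha_2\xi^{n-d'}+\cdots$, up to terms of smaller pole order.

{\bf Step 2: $d$ divides $p+1$.}
Put $k=k(d)=k(d')$ and $kd=1+pb$, where $b\geq1$. Lemma~\ref{dual} gives $kd'\leq q+1$, that is,
\begin{equation}\label{ineq}
b+k(d-a)\leq p .
\end{equation}
We claim that $ka\leq p$. Otherwise $a>1$, and $j=\lceil p/a\rceil$ satisfies $j\leq k$ and
$(j-1)a<p<ja$. By Lemma~\ref{dual} there is $f=\sum c_{uv}(x)z_1^uz_2^v\in E_{jd}$ with
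$N_1^jf=1$, and $c_{uv}=0$ unless $ud+vd'\leq jd$. Since $ad'-d^2=(d-a)(pa-d)>0$, every pair
$(u,v)\neq(j,0)$ that occurs satisfies $ua+vd<ja$.

Suppose that some $c_{uv}$ with $(u,v)\neq(0,0)$ is non-constant, and take $u+v$ maximal. Then
$N_1^uN_2^vf$ is $u!\,v!\,c_{uv}(x)$ plus terms of pole order at most $p(j-1)a<q$. So its pole
order is at least $q$, whereas Step 1 bounds it by $q+1-d$. Hence these coefficients are all
constant, and $f-c_{00}(x)$ has pole order $pja$. This number is not a multiple of $q$, so
$\deg_Pf\geq pja>q+1$, which is absurd. The claim and \eqref{ineq} give $1+pb\leq2p-b$. So $b=1$
and $kd=p+1$.

{\bf Step 3: a non-zero coefficient.}
The number $h$ is prime to $d$, and it divides $(pd-a)-(pa-d)=kd(d-a)$ and
$a(pd-a)-d(pa-d)=d^2-a^2$. Therefore $k\geq5$ and $d\geq5$; in particular $p\geq5d-1$.

For $\lambda\in\F_q^*$, the curve $y^p-y=f_\lambda$ with $f_\lambda=\lambda x^d+\beta\lambda^px^a$
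is a quotient of ours, and
$$
f_\lambda+f_\lambda^p=\lambda(x^d+\beta^px^{pa})+\lambda^p(x^{pd}+\beta x^a).
$$
Suppose that $p+d(j+1)<pd$, so that $j<p$. The characters $\lambda^{u+p(j-u)}$, $0\leq u\leq j$,
are distinct. So Lemma~\ref{coef} shows that $x^{q-1}$ occurs in none of the products
\begin{equation}\label{prod}
(x^d+\beta^px^{pa})^u\,(x^{pd}+\beta x^a)^{j-u}.
\end{equation}
The terms in $x^{q-1}$ correspond to the non-negative integers $e_1,\dots,e_4$ with $\sum e_i=j$
and $e_1+e_4=u$ such that, for some $l\geq1$,
\begin{equation}\label{syst}
de_1+ae_2=pl-1,\qquad de_3+ae_4=p-l .
\end{equation}
Modulo $d$ this reads $ae_2\equiv ae_4\equiv-(l+1)$. For a solution with $e_2=e_4=\varepsilon$,
\begin{equation}\label{ju}
dj=(p-1)(l+1)+2(d-a)\varepsilon,\qquad d(2u-j)=(p+1)(l-1).
\end{equation}
Take $\varepsilon=2$ if $a\in\{1,d-1\}$ and $\varepsilon=1$ otherwise. The congruence then has a
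solution with $2\leq l+1\leq d-2$, and the resulting $e_1,e_3$ are non-negative. For this
solution, $p+d(j+1)\leq pd-p+4d-2<pd$.

Now choose a solution of \eqref{syst} with $j=\sum e_i$ minimal, so that $p+d(j+1)<pd$. Every
solution with this $j$ has $e_2<d$, since otherwise $(e_1,e_2)$ could be replaced by
$(e_1+a,e_2-d)$. Likewise $e_4<d$, so $e_2=e_4$. By \eqref{ju}, such a solution is determined by
$u$. Hence one product \eqref{prod} has exactly one term in $x^{q-1}$. Its coefficient is non-zero
because $j<p$, a contradiction.
\end{proof}

\begin{lemma}\label{W1}
If \eqref{hyp} holds and $W=1$, then $\cX$ is standard.
\end{lemma}
\begin{proof}
An element $f_\lambda\in\Lambda$ is determined by its coefficient $\lambda$ of $x^d$, and
$f_\lambda(\zeta x)=f_{\zeta^d\lambda}(x)$. If $\zeta^d\in\F_p$, then
$f_\lambda(\zeta x)=\zeta^df_\lambda(x)$, and $f_\lambda=\lambda x^d$ because $h>d$.

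Otherwise $\F_p(\zeta^d)=\F_q$, and after scaling $x$ the coefficient $\lambda$ ranges over $\F_q$.
The coefficient of $x^i$ in $f_\lambda$ is additive in $\lambda$, say
$\alpha_i\lambda+\beta_i\lambda^p$. Here $\alpha_i=0$ unless $i\equiv d\pmod h$, and $\beta_i=0$
unless $i\equiv pd\pmod h$. So either $f_\lambda=\lambda x^d$, or
$f_\lambda=\lambda x^d+\beta\lambda^px^a$ with $\beta\neq0$, $a<d$ and $a\equiv pd\pmod h$. In the
latter case also $pa\equiv qd\equiv d\pmod h$, contrary to Lemma~\ref{binom}.

Thus $\cX$ has an equation $A(y)=x^d$, with $A$ additive of degree $s$. The scalings of $x$ by
$d$-th roots of unity fix $s+1\geq4$ points, among them $P$. So $d\mid q+1$ by Lemma~\ref{fix}.
If $s=p$, then $\cX\cong\cH_d/Z_0$. If $s=q$, the Weierstrass semigroup at $P$ is
$\langle d,q\rangle$, so $d$ is a non-gap at a rational point with $d(\dim|D|-1)=q+1$. By
\cite[Thm.~2.3]{FGT}, this property characterizes $\cH_d$ among maximal curves.
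\end{proof}

\begin{lemma}\label{W2}
If \eqref{hyp} holds and $W\neq1$, then $\cX$ is standard.
\end{lemma}
\begin{proof}
We have $d\equiv1\pmod p$ and $d\leq q+1$. Define the {\em weight} of $x^i$ as the sum of the
digits of $i$ in base $p$. Artin--Schreier reduction preserves weights. We first show that
every $f\in\Lambda$ is {\em quadratic}, meaning that its monomials have weight at most $2$.

{\bf Assume that $|W|\geq q$.}
Suppose that the largest weight in $f$ is $\kappa\geq3$. The part of weight $\kappa$ is $F(x,x^p)$,
where $F(X,Y)$ is a form of degree $\kappa$, divisible by $X$ and of degree less than $p$ in each
variable. Let $x\mapsto x+w$ belong to $W$. Since $S_2$ is central in $S$, the polynomial
$f(x+w)-f(x)$ reduces to zero. Its part of weight $\kappa-1$ is $wF_X+w^pF_Y$, in which only
$X^{\kappa-1}$ and $Y^{\kappa-1}$ can cancel under reduction. Using two $\F_p$-independent values of
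$w$, we see that $F_X$ and $F_Y$ are combinations of these two monomials. This forces
$F=\alpha X^\kappa$. But then $wF_X$ does not reduce to zero, a contradiction.

{\bf Assume that $|W|=p$.}
Then $h\mid p-1$, and $d\leq ph/4<p^2-p+1$. So $S$ is elementary abelian, and $S_2$ has a
$C$-stable complement $S'$. Let $v$ be a coordinate on $\cX/S$, defined over $\F$, with pole under
$P$ and zero at the other fixed point of $C$. The cover $\cX/S'\to\cX/S$ is given by reduced
polynomials in $v$ of degree $m=1+(d-1)/p$, and $2\leq m<h<p$ by \eqref{hyp}. As in
Lemma~\ref{W1}, these polynomials are monomials. The group $C$ centralizes no non-trivial element
of $S$, so it fixes exactly one point over $v=0$, and this point is rational. Hence $\cX$ has a
quotient of genus $p(p-1)(m-1)/2$ given over $\F$ by
$$
y_1^p-y_1=cv^m,\qquad y_2^p-y_2=bv\qquad(b,c\in\F^*).
$$
Let $\Tr$ be the trace from $\F$ to $\F_p$. By maximality, the system $\Tr(cv^m)=\Tr(bv)=0$ has
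$q+p(p-1)(m-1)$ solutions in $\F\cong\F_p^4$. So it defines a projective plane curve of degree $m$
over $\F_p$ with $mp+1$ points. By the equality case of the Segre--Serre bound \cite{Se2}, such a
curve is a union of $m$ concurrent lines.

Over $K$, this curve is the section of the surface $\sum_{i=0}^3c^{p^i}v_i^m=0$ by the plane
$\sum_{i=0}^3 b^{p^i}v_i=0$. At a singular point of the section the plane is tangent, so no $v_i$
vanishes. The Hessian form there is non-degenerate on $K^4$, and so it is non-zero on every
hyperplane. The point is therefore a double point, and $m=2$. Since $v$ is an additive polynomial
in $x$, the elements of $\Lambda$ are quadratic.

{\bf The covering.}
Being quadratic is unaffected by affine changes of $x$. So we may take $x$ and the polynomials $f$
over $\F$, now allowing constant terms. Their exponents lie in $\{0,1,2,p+1,q+1\}$. By maximality,
for $f\neq0$ the function $\Tr f$ has $p^3+p(p-1)(d-1)$ zeros on $\F$.

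If $d=q+1$, then $\Tr f$ vanishes identically. Hence $f=cx^{q+1}$ with $c^q=-c$, up to a constant
of trace zero. These polynomials together define $\cH_{q+1}$, so $\cX\cong\cH_{q+1}/Z_0$.

Let $d=p+1$. Then $\Tr f$ is a polynomial of degree at most $2$ on $\F_p^4$ with $2p^3-p^2$ zeros.
So it is a product of two affine forms with independent linear parts. We claim that these products
have a common factor. Let $\dim\Lambda=2$, and let $\ell_1\ell_2$ and $\ell_3\ell_4$ come from a
basis. After homogenizing, every non-zero member of their pencil is split of rank $2$. So the
$\ell_i$ are linearly dependent. They cannot span a plane, for then the discriminant would be a
binary quadratic form over $\F_p$ whose values off the origin are all non-zero squares. So we may
suppose that $\ell_1,\ell_2,\ell_3$ are independent and that
$\ell_4=\alpha\ell_1+\beta\ell_2+\gamma\ell_3$. The determinant of $\ell_1\ell_2+\mu\ell_3\ell_4$ is
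proportional to $\mu(\mu\alpha\beta-\gamma)$. Thus $\gamma=\alpha\beta=0$, which proves the claim.

So all the functions $\Tr f$ vanish on one affine hyperplane of $\F$. After an affine change of $x$,
it is $\{u^p-u:u\in\F\}$. The polynomials $f(u^p-u)$ are quadratic, have degree $q+1$ after
reduction, and have zero trace. By the previous case, adjoining $u$ with $u^p-u=x$ to $\F(\cX)$
gives the function field of $\cH_{q+1}/Z_0$, where $\cH_{q+1}$ is written $y^q+y=u^{q+1}$. The
extension $\F(u,y)/\F(x)$ is Galois with group $Z\times\langle\tau\rangle$. Hence
$\cX\cong\cH_{q+1}/(Z_0\times\langle\tau'\rangle)$ with $\tau'\in\tau Z$. All elements of $\tau Z$ are
conjugate in the Sylow $p$-subgroup of $\aut(\cH_{q+1})$ with centre $Z$. So $\cX\cong\cZ/Z_0$.
\end{proof}

\subsection{Case: $G$ fixes no point}\label{s3.3}

Let $\Omega$ be the orbit of $P$ and $n=|\Omega|>1$. It is the only non-tame short orbit, and
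$n\equiv1\pmod s$. The kernel $M$ of the action on $\Omega$ is a subgroup of $C$ that centralizes $S$.
The group $\bar G=G/M$ acts on the maximal curve $\bar\cX=\cX/M$. We identify $S$, $P$ and $\Omega$
with their images. Put $\delta=-1+\sum_{i\geq1}(|S_i|-1)$.

Since $(2g-2)/|G|<1/24$, the Riemann--Hurwitz formula shows that $\cX/G$ is rational and that one of
the following holds.
\begin{enumerate}
\item[(a)] There is at most one tame short orbit, with stabilizers of order $e$, where $e=1$ if there
is none. Then
$$
2g-2=n\delta-\frac{|G|}e,\qquad 0<\frac{\delta}{sh}-\frac1e<\frac1{24}.
$$
\item[(b)] There are two tame short orbits, with stabilizers of order $2$. Then $2g-2=n\delta$ and
$\delta/(sh)<1/24$.
\end{enumerate}

\begin{lemma}\label{noncyc}
If $S$ is not cyclic, then $\cX$ is standard.
\end{lemma}
\begin{proof}
We use \cite[Thm.~3.16]{GMP}; see also \cite[\S2]{T}. For odd $p$, it concerns a finite group whose
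Sylow $p$-subgroups are non-cyclic, non-normal, meet trivially, and have cyclic complements in their
normalizers. It states that the quotient by the largest normal subgroup of order prime to $p$ is almost
simple, and that this subgroup is the centre of a Sylow normalizer, so that here it is $M$. The socle
$L$ of the quotient is $PSL(2,r)$ with $r\geq p^2$, or $PSU(3,r)$, or ${}^2G_2(r)'$, where $r$ is a
power of $p$.

The Ree groups contain $PSL(2,8)$, so Corollary~\ref{simple}(2) excludes them. Let $L=PSU(3,r)$. Then
$r\leq|[S,S]|\leq|S_2|\leq q$. If $r=q$, there are at least $q^3+1$ rational points, so
$\cX\cong\cH_{q+1}$. Suppose that $r=p$. If an odd prime $\ell$ divides $p+1$, the Sylow
$\ell$-subgroups of $L$ are not cyclic. Otherwise $L$ contains $C_4\times C_4$ and has trivial
multiplier. Both contradict Corollary~\ref{simple}.

Let $L=PSL(2,r)$. The group $C$ acts irreducibly on $S\cap L$, so $S_2\cap L$ is $1$ or $S\cap L$.
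A field automorphism of order $p$ in $S$ would give $S_2\cap L\neq1$ and $r\geq p^p>q$, contrary to
Lemma~\ref{S2}. So $s=r$ and $n=s+1$. As $C$ is cyclic, $\bar G\leq PGL(2,s)$, and
$h=|M|(s-1)/\kappa$ with $\kappa\in\{1,2\}$.

If $S_2=1$, then $M=1$ and $\delta=s-2$. In case (a), $e\leq(s+1)/\kappa$ gives $g\leq0$. In case (b),
$g=s(s-1)/2\geq q(q-1)/2$, so $\cX\cong\cH_{q+1}$.

If $S_2=S$, then $s=q$ and $\cX/S$ is rational, by Lemma~\ref{S2}. Let $d$ be the jump; it is a
multiple of $|M|$. Here $\delta=d(q-1)-1$ and $2g-2=\delta-q$. So (a) holds with $|G|/e=qd(q-1)$, that is,
$$
\frac hd=e\,\frac{q-1}{q+1},\qquad \kappa e\,\frac d{|M|}=q+1 .
$$
If $e\geq5$, then $h\geq4d$ and Lemma~\ref{W1} applies. Otherwise $\kappa e\leq2$, because neither $3$
nor $4$ divides $q+1$. Then $d\geq(q+1)/2$, so $g\geq(q-1)^2/4$ and Lemma~\ref{known}(5) applies.
\end{proof}

\begin{lemma}\label{cyc}
If $S$ is cyclic, then $s=p\geq5$, $PSL(2,p)\leq\bar G\leq PGL(2,p)$, and {\rm(a)} holds.
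\end{lemma}
\begin{proof}
{\bf Step 1: $s=p$.}
Otherwise Lemma~\ref{S2} gives $s=q$, with jumps $1$ and $d\geq q-p+1$. Then $h\mid p-1$ and
$\delta>q(p-1)$. So (a) holds with $e=1$ and $h=p-1$. Now $n=\omega(G)$ divides $(q+1)^2$, and it
divides $2g-2<q^2$. As $n\equiv1\pmod q$, we get $n=q+1$. So $G$ is $2$-transitive on $\Omega$. Each
pair of points is fixed pointwise by exactly one involution, and this involution has $(q-1)/2$
transpositions. By double counting, each pair is interchanged by $(q-1)/2$ such involutions. But only
$h=p-1$ elements of $G$ interchange it, a contradiction.

{\bf Step 2: $p\geq5$.}
Let $d$ be the jump, so that $\delta=d(p-1)-1$ and $h\mid d(p-1)$. Suppose that $p=3$. Then
$\delta/(sh)=j(2d-1)/(6d)$, where $j=2d/h$ is prime to $3$. For $d\leq2$ this is one of
$\frac16,\frac14,\frac13,\frac12,1$. For $d\geq4$ it lies in
$[\frac7{24},\frac13)\cup[\frac7{12},\frac23)\cup[\frac76,\infty)$. The only possibility is (a) with
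$\delta/(sh)=1/6$ and $e=7$. A fixed point of an element of order $7$ has degree divisible by $3$
over $\F_{81}$, since its field contains the seventh roots of unity. By Lemma~\ref{fix}(1) there are
exactly three such points. Lemma~\ref{fix}(2), applied over $\F_{q^6}$, gives $7\mid9^3+1$, which is false.

{\bf Step 3: a minimal normal subgroup $L$ of $\bar G$ is not abelian.}
The group $\bar G_P=N_{\bar G}(S)$ contains no non-trivial normal subgroup of $\bar G$. Suppose that $L$
is an elementary abelian $\ell$-group. Then $\ell\neq p$, and $L$ contains an irreducible $S$-submodule
$R$ with non-trivial action. Its order $\ell^j$ is congruent to $1$ modulo $p$.

Let $j\leq2$. Then $\ell\equiv\pm1\pmod p$, so $\ell\geq2p-1$. If $\ell$ divided $q+1$, the cofactor
would be even and congruent to $\pm1$ modulo $p$, giving $q+1\geq(2p-1)(p-1)$, which is false. So by
Corollary~\ref{simple}(1) and Lemma~\ref{fix}, $R$ fixes between one and four points of $\bar\cX$.
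As $p\geq5$, the group $S$ fixes each of them. Hence $R\leq\bar G_P$ and $[R,S]\leq R\cap S=1$, a
contradiction.

Let $j\geq3$. The obstruction of Lemma~\ref{orb} for $R$ is given by the commutator pairing of the lifts
to $\cO(D)$. This pairing is $S$-invariant, so it is trivial or non-degenerate. If it is trivial, then
$\ell^{j-1}\mid\omega(R)\mid q+1$. If it is non-degenerate, then $j\geq4$. An element $\gamma\neq1$ with a
fixed point would have at least eight, and by Lemma~\ref{fix} it would lie in the radical. So $R$ acts
freely and $\ell^j\mid\ell(q+1)$. In both cases $u=\ell^{j-1}$ divides $p^2+1$.

Write $\ell u=1+\alpha p$. Then $\alpha\equiv p\pmod u$, and $\alpha\neq p$ because $p^2+1$ is not a prime
power. For $\mu=\min(\alpha,p)$ we have $u\mid\mu^2+1$, and so
$\ell u\geq1+\mu(\mu+u)\geq(\mu+1)u$. Thus $\mu<\ell$ and $u\leq\mu^2+1<\ell^2$, a contradiction.

{\bf Step 4: $L=PSL(2,p)$.}
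By Corollary~\ref{simple}(2), $L$ is simple, so it is one of the groups in Corollary~\ref{simple}(3).
If $p\nmid|L|$, then $S$ acts on $L$ trivially or by field automorphisms, and $C_L(S)$ is not cyclic.
This is impossible, as $C_L(S)\leq\bar G_P$. So $S\leq L$, the group $N_L(S)/S$ is cyclic, and
$\bar G\leq\aut(L)$.

Suppose that $L=PSL^\epsilon(3,r)$. Since $s=p$, the prime $p$ divides $r+\epsilon$ or
$r^2+\epsilon r+1$. In the first case $N_L(S)$ contains the normalizer of a torus of order $r^2-1$, whose
Sylow $2$-subgroups are not abelian. In the second case $N_L(S)$ is a Frobenius group of order
$3(r^2+\epsilon r+1)$, so $p=r^2+\epsilon r+1$. Then $r$ is prime to $q(q+1)$, contrary to
Corollary~\ref{simple}(1).

Suppose that $L=PSL(2,r)$, where $r$ is a power of a prime $\ell\neq p$. Then $N_L(S)$ is dihedral, so it
has order $2p$. Hence $r=2p\pm1\geq11$ and $|L|=2pr(p\pm1)$. By Lemma~\ref{orb}, $\omega(L)\mid2(q+1)$.
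As $4(q+1)\equiv5\pmod r$, some point stabilizer in $L$ has order divisible by $\ell$. It is cyclic, so
it has order $\ell$. Thus (a) holds, and all point stabilizers in $L$ have order $1$, $\ell$ or $2p$.
So $p\pm1$ divides $2(q+1)$, and hence $4$. This contradicts $r\geq11$.

Therefore $L=PSL(2,p)$ and $n=p+1$. In case (b), $(p+1)/2$ divides $\omega(G)$, so $p=7$ by
Lemma~\ref{orb}. But then $\delta/(sh)\geq5/42>1/24$.
\end{proof}

\begin{lemma}\label{psl}
If $S$ is cyclic, then $\cX$ is standard.
\end{lemma}
\begin{proof}
Let $G_1$ be the preimage in $G$ of $L=PSL(2,p)$, and put $m=|M|$. The group $M$ is central in $G_1$,
and $m\mid q+1$ by Lemma~\ref{fix}. By Lemma~\ref{cyc}, $\cX/G_1$ is a line with a coordinate $T$ such
that $\Omega$ lies over $T=\infty$ and the only other possible branch point is $T=0$. Since
$p+1\nmid(q+1)^2$, Lemma~\ref{orb} shows that the inertia groups of $L$ over $T=0$ are non-trivial
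subgroups of non-split tori. Let $\bar d=d/m$ be the jump of $S$ on $\bar\cX$. The Riemann--Hurwitz
formula gives
$$
\frac1{12}>\frac{2g-2}{|G_1|}\geq\frac{2\bar d}p-\frac2{mp(p-1)}-\frac12,
\qquad\text{so}\qquad \bar d<\frac p2 .
$$

{\bf Step 1: an auxiliary cover.}
The fundamental group of an affine curve over $K$ has cohomological dimension at most $1$ \cite{Se3}.
So $K(\bar\cX)$ lies in an $SL(2,p)$-extension of $K(T)$ unramified outside $0$ and $\infty$. Let $F$ be
obtained from this extension by adjoining $u$ with $u^N=T$, where $N=m(q-1)$. Then
${\rm Gal}(F/K(T))=SL(2,p)\times\mu_N$. Central extensions of $SL(2,p)$ split, and the tame cyclic
extensions of $K(T)$ unramified outside $0,\infty$ are generated by roots of $T$. Hence
$K(\cX)\subseteq F$.

By Abhyankar's lemma, $F/K(u)$ is ramified only over $u=\infty$, with inertia of order $p$. Fix a place
of $F$ over $P$, and let $\deg$ denote the pole order there. Then $\deg u=p$, and a generator $\sigma$ of
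the inertia group has jump $\rho=2N\bar d/(p-1)$.

{\bf Step 2: an equivariant function.}
Consider the row vectors ${\bf v}=(v_1,v_2)$ over $F$, integral over $K[u]$, such that
$\gamma({\bf v})={\bf v}\gamma$ for all $\gamma\in SL(2,p)$. We may assume that $\sigma v_1=v_1+v_2$ and
$\sigma v_2=v_2$. By \'etale descent, these vectors form a free $K[u]$-module of rank $2$, and a basis has
determinant in $K^*$. For ${\bf v}\neq0$ we have $\deg v_2\leq\deg v_1-\rho$. The conjugates of $v_1$ are
$\F_p$-combinations of $v_1$ and $v_2$. So $\deg v_1$ is the largest pole order of $v_1$ over $u=\infty$.
In particular it is non-negative and invariant under $\mu_N$.

Choose a basis ${\bf v},{\bf w}$ with $\deg v_1+\deg w_1$ minimal. Then $p\nmid\deg(v_1/w_1)$, since
otherwise one degree could be lowered by an elementary operation. The identity
$$
\sigma\Big(\frac{v_1}{w_1}\Big)-\frac{v_1}{w_1}=\frac{v_2w_1-v_1w_2}{w_1\,\sigma(w_1)}
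$$
therefore gives $\deg v_1+\deg w_1=\rho$.

Now let ${\bf v}\neq0$ be a vector with $\deg v_1$ minimal, so that $\deg v_1\leq\rho/2$. It is unique up
to a scalar, hence an eigenvector of $\mu_N$. Then $A=v_1^pv_2-v_1v_2^p\in K[u]$ is also an eigenvector,
and $\deg A\leq(p-1)\rho/2<\deg u^N$. So $A$ is a constant times a power of $u$. At a place over $u=0$
the value of ${\bf v}$ is non-zero, for otherwise ${\bf v}/u$ would contradict minimality. This value is an
eigenvector of a non-central element of a non-split torus, so $A(0)\neq0$. Hence $A\in K^*$.

The function $y=v_1/v_2$ lies in $K(\bar\cX)$ and defines an $L$-equivariant map $\bar\cX\to\PP^1$. Since
$A\in K^*$, the preimage of $\PP^1(\F_p)$ is $\Omega$. So $y$ has a single pole, at $P$, and a single zero.
We replace $y$ by its $p$-th root as long as this is possible. As $\bar\cX$ has $p$-rank zero, the degree of
$y$ is then prime to $p$, and $\sigma y=y+1$ shows that it equals $\bar d$.

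{\bf Step 3: $\bar\cX$ is the $y$-line.}
Let $J(y)$ generate $K(y)^L$, with poles on $\PP^1(\F_p)$ and zeros on $\F_q\setminus\F_p$. Its zeros have
order $(p+1)/2$. Now $J(y)$ is a polynomial of degree $\bar d$ in $T$. A non-zero root would have
multiplicity divisible by $(p+1)/2>\bar d$, so $J(y)$ is a constant multiple of $T^{\bar d}$. Thus
$u^{N\bar d}\in K(y)$, and $v_2^{p+1}\in K(y)$ because $A$ is constant. So $F=K(y,u,v_2)$ is a Kummer
extension of $K(y)$, and $K(\cX)/K(y)$ is Galois. Its group lies in $G$ and fixes $\Omega$ pointwise, so it
is $M$.

{\bf Step 4: the equation.}
Thus $\cX$ is a cyclic cover of degree $m$ of the $y$-line, unramified outside $\PP^1(\F_q)$. As $M$ is
central in $G_1$, the Kummer exponents are constant on the orbits of $L$. We may take them to be $1$ on
$\PP^1(\F_p)$ and $c$ on $\F_q\setminus\F_p$. Then $m$ divides $p+1+c(q-p)$ and $q+1$, so $m\mid2(c-1)$.
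If $c\equiv1\pmod m$, then $\cX\cong\cH_m$.

Otherwise $m=2m'$ with $m'$ odd, and we may take $c=m'+1$. The quotient of $\cX$ by the subgroup of $M$ of
order $m'$ is $z^2=y^p-y$, which is standard. Suppose that $m'>1$. This subgroup fixes all points over
$\F_q\setminus\F_p$, so they are rational by Lemma~\ref{fix}(1), and so are their images. Lift an element of
order $p+1$ of $PGL(2,p)$ to $z^2=y^p-y$. The square of the lift fixes four of these images, and its order
is a multiple of $(p+1)/2$. Lemma~\ref{fix}(2) gives $(p+1)/2\mid q+1$, which is false for $p\geq5$.
Hence $m'=1$.
\end{proof}

Lemmas \ref{tame}, \ref{W1}, \ref{W2}, \ref{noncyc} and \ref{psl} together prove Theorem~\ref{main}.

\section{On the constant $48$ and the exponent $t$}\label{s4}

Let $p$ be odd. We recall the contribution of an automorphism to the degree of the different of
$\cH_{q+1}\to\cH_{q+1}/\Gamma$; see \cite{GSX,DM}. It is $q+1$ for an involution and $q+2$ for a
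conjugate of a non-trivial element of $Z$. It is $2$ for the other elements of order $p$, and for the
elements whose order exceeds $2$ and divides $q-1$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
The Bolza curve $y^2=x^5+x$ has $48$ automorphisms for $p>5$. It is covered by $w^2=u^8+1$, through
$x=u^2$ and $y=uw$, and hence by the Fermat curve of degree $p+1$. So it is $\F_{p^2}$-maximal, and its
Cartier operator vanishes. Its Frobenius over $\F$ acts on the Jacobian as $q$, so its quadratic twist
$\cB$ is $\F$-maximal. Suppose that $\cB\cong\cH_{q+1}/\Gamma$.

{\bf Case 1: $p\nmid|\Gamma|$.}
On the regular differentials of $\cH_{q+1}$, the operator $\cC$ has rank $q(q-1)/4$, which is half the
genus \cite{PW}. As $\cC^2=0$, its kernel equals its image. By averaging, the same holds on the
$\Gamma$-invariant differentials. This is impossible, since $\cC=0$ on $\cB$.

{\bf Case 2: $p\mid|\Gamma|$, and $\Gamma$ fixes a point of $\cH_{q+1}$.}
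We may take this point at infinity. Let $\Gamma_p$ be the Sylow $p$-subgroup and $c=[\Gamma:\Gamma_p]$.
Put $c_0=\gcd(c,q+1)$, $s'=[Z:Z\cap\Gamma]$ and $p^i=[\Gamma_p:Z\cap\Gamma]$. The Riemann--Hurwitz formula
gives $2g(\cH_{q+1}/\Gamma_p)=(s'-1)q/p^i$, so $s'\in\{p,q\}$ and $i\leq2$. With $d=1+q/p^i$ it also gives
(compare \cite[\S4]{GSX})
$$
4=2g(\cB)=\frac{s'-1}{c/c_0}\Big(\frac d{c_0}-1\Big).
$$
Here $c/c_0$ divides $s'-1$. If $i>0$, then $c\mid p^i-1$, so $c_0\leq2$. Both factors are thus integers,
and $d/c_0\in\{2,3,5\}$. This excludes $i=1$, since $8\mid p+1$, and then it excludes the value $3$.

If $d/c_0=2$, then $c_0$ and $c$ are odd, so $s'\equiv5\pmod8$, which is false. If $d/c_0=5$, then $i=0$.
After a conjugation, the scalings of $x$ by $(q+1)$-th roots of unity centralize $\Gamma$. They induce an
automorphism of order $5$ on $\cB$, whereas $5\nmid48$.

{\bf Case 3: $p\mid|\Gamma|$, and $\Gamma$ fixes no point of $\cH_{q+1}$.}
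The subgroup lists of Dickson and Mitchell \cite[Thms.~A.8, A.10]{HKT} leave two possibilities. In the
first, $\Gamma$ contains $SL(2,p)$ acting linearly on a model $xy^q-x^qy=1$ over $K$. The left side is the
product of the two Dickson generators of $K[x,y]^{SL(2,p)}$, so the quotient is rational.

In the second, $\Gamma$ preserves a conic, and it equals $PSL(2,p)$ or contains $PGL(2,p)$. Let $\Gamma'$ be
one of these two groups and let $\iota$ be its number of involutions. Then
$$
2g(\cH_{q+1}/\Gamma')\,|\Gamma'|=(q-1)(q-\iota).
$$
For $PGL(2,p)$ we have $\iota=q$, and the genus is $0$. For $PSL(2,p)$ we have $\iota=p(p-1)/2$, and the
genus is $(p+1)/2>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Suppose first that $q=r^n$ with $n\geq3$ odd. The $\F$-maximal curve of Garcia, G\"uneri and Stichtenoth
\cite{GGS} has genus $g=(r-1)(r^{n+1}+r^n-r^2)/2$. It has at least $r^3(r-1)(r^n+1)>2rg$ automorphisms
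\cite{GMP}, and for $r\geq3$ it is not Galois-covered by $\cH_{q+1}$ \cite{DM}.

Otherwise $q=r^4$. For $q=r^n$ with $n\geq4$ even, Ma and Wang \cite{MW1,MW2} study maximal cyclic covers
of the line which no other maximal curve covers. For completeness we verify the weaker statement that we
need. Put $A=y^r-y$ and $B=1+A^{r-1}$, choose $\eta\in\F^*$ with $\eta^q=-\eta$, and consider
$$
\cX:\quad z^{q+1}=\eta AB^{r^2+r+1}.
$$
This cover is totally ramified over $\PP^1(\F_{r^2})$ and unramified elsewhere, so $2g=q(r^2-1)$. Its Kummer
exponents are constant on the orbits of $PGL(2,r)$, so every element of this group lifts. Hence
$|\aut(\cX)|\geq(q+1)(r^3-r)>2rg$, and $\aut(\cX)$ fixes no point. With $w=z^{r^2-r}/B$, the identity
$$
y^q-y=AB^{r^2+r+1}-A^{r^2-r+1}B^{r^2}-A^{r^3-r^2+1}B
$$
becomes $\eta(y^q-y)=z^{q+1}-c_1(zw)^{q+1}-c_2(zw^r)^{q+1}$ with $c_1,c_2\in\F_q^*$. The three terms on the
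right are polynomials in $y$ of distinct positive degrees at most $q$. So $(1:y:z:zw:zw^r)$ maps $\cX$
birationally onto a non-degenerate curve of degree $q+1$ on a Hermitian variety. By Lemma~\ref{known}(3),
$\cX$ is $\F$-maximal.

Suppose that $\cX\cong\cH_{q+1}/\Gamma$. Comparing the numbers of rational points and the genera gives
$|\Gamma|\in\{r^2,r^2+1\}$. If $|\Gamma|=r^2+1$, the different has degree $2r^2<q+1$, although $\Gamma$
contains an involution. If $|\Gamma|=r^2$, it has degree $(r^2-1)(q+2)$, so $\Gamma$ is conjugate to a
subgroup of $Z$. Then $\cX$ has a rational point $P$ with semigroup $\langle r^2,q+1\rangle$, and $(2g-2)P$
is canonical. Let $P'\neq P$ lie in its orbit under $\aut(\cX)$. The order of $P-P'$ divides
$\gcd(2g-2,q+1)=2$. This is impossible, because $1$ and $2$ are gaps at $P$.
\end{proof}

The curve in Theorem~\ref{sharp}(1) has no automorphism of order $p$. Our arguments do not settle the
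following problem.

\begin{question}
Is every $\F_{p^4}$-maximal curve of genus at least $2$ with an automorphism of order $p$ Galois-covered
by $\cH_{p^2+1}$?
\end{question}

\end{document}
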